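\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[2]{\renewcommand{\reptitle}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\oo}{\infty}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\dg}{\Cat^k_{\mathrm{dg}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\bV}{\mathbf V}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cG{\mathcal G}
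\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cX{\mathcal X}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Monoidal dg categories and stable $\infty$-categories]{Monoidal Differential Graded Categories and Monoidal $k$-linear Stable $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohn proved that differential graded categories over a commutative ring $k$, up to Morita equivalence, are the same as small idempotent-complete $k$-linear stable $\oo$-categories. We determine exactly for which $\oo$-operads $\cP$ and rings $k$ the same is true of $\cP$-algebras. For symmetric monoidal categories it is true if and only if $k$ is a $\mathbb Q$-algebra. For monoidal and braided monoidal categories it is false over every nonzero ring. If the unit object is only required to be a unit up to homotopy, it is true in all three cases over every ring. We also obtain dg models for the algebras over an arbitrary $\oo$-operad, and a version over commutative ring spectra.
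\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we extend the comparison between dg categories and $k$-linear stable $\oo$-categories to categories with tensor products. Let $k$ be a commutative ring, let $\dg$ denote the category of small dg categories over $k$, and write
\[
\Cat^{\perf}_k=\Mod_{\Perf(Hk)}(\Cat^{\perf}_\oo).
\]
Cohn \cite[5.1, 5.3, 5.5]{Co} proved that $\Cat^{\perf}_k$ is the localization of $\dg$ at the Morita equivalences, and proved the analogous statement over a commutative ring spectrum. Haugseng \cite{Ha1} identified dg categories up to quasi-equivalence with $\oo$-categories enriched in the derived $\oo$-category of $k$. Doni \cite{Do} reproved Cohn's theorem in that language. Heine \cite{He} and Reutter--Zetto \cite{RZ} showed that the passage from enriched $\oo$-categories to module categories is symmetric monoidal.

These results replace a monoidal $k$-linear stable $\oo$-category by a dg category whose tensor product is a morphism in the localization. They do not provide a dg functor $A\otimes A\to A$ with an associator satisfying the pentagon axiom. The multiplicative rectification theorems known to us do not provide one either. Nikolaus--Sagave \cite{NSa} and Arakawa \cite{Ar} produce monoidal model categories and monoidal relative categories, whose mapping objects still have to be derived. Chu--Haugseng \cite{CH} rectify enriched $\oo$-operads to dg operads in characteristic zero (see \cite{CHk} for properads), and the tensor product is then representable only up to quasi-isomorphism.

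There are two difficulties. The first is that $\dg$ is not a monoidal model category, so the rectification theorems for algebras of \cite{Hi1,PS1} do not apply to it. The second is that the expected statement is sometimes false. By the Eckmann--Hilton argument, the endomorphisms of the unit of a monoidal dg category form a strictly commutative dg algebra, whereas in a monoidal $\oo$-category they can form any $\EE_2$-algebra.

Let $\cP$ be a small $\oo$-operad. We regard $\dg$ as a symmetric monoidal $(2,1)$-category, with the underived tensor product and with dg natural isomorphisms as $2$-cells. For $\cP=\EE_1,\EE_2,\EE_\oo$, the objects of $\Alg_\cP(\dg)$ are then the monoidal, braided and symmetric monoidal dg categories in the classical sense. In Section \ref{sec:free} we attach to $\cP$ its \emph{diagram spaces}. They parametrize the ways of composing finitely many morphisms in a $\cP$-monoidal category, they carry actions of permutation groups, and they are given by an explicit finite colimit. We call $\cP$ \emph{$k$-regular} if each component of each diagram space has the $k$-homology of a point and has a stabilizer whose order is invertible in $k$. Let $W$ be the class of Morita equivalences and $W_0$ the class of quasi-equivalences.

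\begin{rep}{Theorem}{main}
The following are equivalent.
\begin{enumerate}
\item $\cP$ is $k$-regular.
\item $\Phi:\Alg_\cP(\dg)[W_0^{-1}]\to\Alg_\cP(\Cat(\Mod_{Hk}))$ is an equivalence.
\item $\theta:\Alg_\cP(\dg)[W^{-1}]\to\Alg_\cP(\Cat^{\perf}_k)$ is an equivalence.
\item $\theta$ is essentially surjective.
\end{enumerate}
\end{rep}

Here $\Cat(\Mod_{Hk})$ is the $\oo$-category of $\Mod_{Hk}$-enriched $\oo$-categories. For the trivial operad, (2) and (3) are the theorems of Haugseng and Cohn. We decide the criterion for all the little disc operads $\EE_n$ and their nonunital versions $\EE_n^{\nun}$.

\begin{rep}{Corollary}{classical}
Let $k\neq 0$. The functor $\theta$ is an equivalence for $\EE_\oo$ if and only if $k$ is a $\mathbb Q$-algebra. It is not essentially surjective for $\EE_n$ if $1\le n<\oo$. For $1\le n\le\oo$, it is an equivalence for $\EE_n^{\nun}$ if and only if $n\in\{1,2,\oo\}$.
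\end{rep}

In the three classical cases, then, the only obstruction is the unit. Call an object $u$ of a nonunital monoidal dg category $A$ a \emph{weak unit} if $u\otimes u\cong u$ in $H_0(A)$ and the dg functors $u\otimes-$ and $-\otimes u$ are quasi-equivalences. This is a homotopical form of Saavedra's definition of a unit \cite{Ko}. For $n=1,2,\oo$, let $\mathrm{Mon}_n(k)$ be the ordinary category of small nonunital monoidal, respectively braided or symmetric monoidal, dg categories that have a weak unit. Its morphisms are the strong monoidal dg functors that preserve weak units and, for $n>1$, the braiding.

\begin{rep}{Corollary}{weakunit}
For every commutative ring $k$ and $n\in\{1,2,\oo\}$ there is an equivalence
\[
N(\mathrm{Mon}_n(k))[W^{-1}]\simeq\Alg_{\EE_n}(\Cat^{\perf}_k).
\]
\end{rep}

In particular, even over $\mathbb Z$ or $\mathbb F_p$, every commutative algebra in $\Cat^{\perf}_k$ has a dg model in which the pentagon, hexagon and symmetry axioms hold exactly. Any other operad can be treated after resolving it.

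\begin{rep}{Corollary}{alloperads}
For every small $\oo$-operad $\cO$ there are a colored operad in sets $\cP$ and a set $\cR$ of unary operations with the following property. For every $k$, the $\oo$-category $\Alg_\cO(\Cat^{\perf}_k)$ is the localization at $W$ of the full subcategory of $\Alg_\cP(\dg)$ on which $\cR$ acts by quasi-equivalences.
\end{rep}

For categories enriched in modules over a commutative symmetric ring spectrum $R$, the condition on stabilizers disappears (Theorem \ref{spectral}). Thus symmetric monoidal $R$-linear spectral categories, with units in the usual sense, model $\CAlg(\Cat^{\perf}_R)$ for every $R$.

Several ideas in the proof come from earlier work. Tensor products that are associative and commutative but only weakly unital occur in \cite{EKMM} and, for modules over an $\EE_\oo$ dg algebra, in \cite{KM}. The principle that it should suffice to weaken units is Simpson's; see Joyal--Kock \cite{JK}. Our formula for the diagram spaces is deduced from the necklace formula of Dugger--Spivak and Barkan--Steinebrunner \cite{DS,BS}, and is a relative of Ziemia\'nski's cube chains \cite{Zi}. We verify regularity by a form of Gromov's link condition. This condition was applied to Squier complexes by Farley \cite{Fa} (see also \cite{GS}) and to directed paths by Goubault--Mimram \cite{GM}. For $\EE_1^{\nun}$, the resulting discreteness of the diagram spaces is essentially Chanavat's theorem that positive $2$-polygraphs are homotopy polygraphs \cite[3.39]{Cha}. The final localization argument is modeled on the approximation theorems of Waldhausen and Cisinski \cite[7.6]{Ci}. The resolution in Corollary \ref{alloperads} is due to Pratali \cite{Pr}.

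We do not describe the essential image of $\theta$ when $\cP$ is not regular, and we do not treat lax monoidal functors.

\section{Differential Graded Categories and Enriched $\oo$-Categories}

In this section we recall what we need about enriched $\oo$-categories and localizations, and we construct the functors $\Phi$ and $\theta$. Complexes are graded homologically, and $\Spc$ is the $\oo$-category of spaces.

\subsection{Review of Enriched $\oo$-Categories}
A \emph{base} is a presentably symmetric monoidal $\oo$-category. Ordinary categories such as $\mathrm{Ch}(k)$ are allowed. A \emph{base change} is a symmetric monoidal functor between bases that preserves colimits. For a base $\cV$, let $\Cat(\cV)$ be the $\oo$-category of small complete $\cV$-enriched $\oo$-categories. We use the following facts from \cite{GH,Ha2,RZ}.

\begin{itemize}
\item[(E1)] $\Cat(\cV)$ is a base. A base change $u$ induces a base change $u_*$, which applies $u$ to mapping objects. The right adjoint of $u_*$ applies the right adjoint of $u$ to mapping objects.
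\item[(E2)] $\Cat(\Spc)\simeq\Cat_\oo$. If $\cV$ is an ordinary category, $\Cat(\cV)$ is the $(2,1)$-category of ordinary $\cV$-enriched categories.
\item[(E3)] The essentially surjective and the fully faithful functors form a factorization system, compatible with the tensor product.
\item[(E4)] Let $X$ be a set. The $\cV$-categories with an essentially surjective functor from $X$ are closed under colimits in $\Cat(\cV)_{X/}$. They are the algebras in $\cV$ over the operad for categories with object set $X$, so their sifted colimits are computed on mapping objects.
\end{itemize}

For $M\in\cV$ we write $[1](M)$ for the free $\cV$-category $C$ on two objects $0,1$ and a map $M\to C(0,1)$. We write $\mathbf 1$ for the unit of $\Cat(\cV)$.

\subsection{The Comparison Functor}\label{sec:comparison}
We treat two settings together.
\begin{itemize}
\item[(dg)] $\bV=\mathrm{Ch}(k)$ and $R=Hk$.
\item[(sp)] $\bV$ is the category of modules over a commutative symmetric ring spectrum $R$, based on simplicial sets.
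\end{itemize}
Let $\cD=\Mod_R$ be the underlying $\oo$-category of $\bV$. The localization $\gamma:\bV\to\cD$ preserves sums and filtered colimits. It is lax symmetric monoidal \cite[A.7]{NSc}. It preserves the unit and tensor products of cofibrant objects, and in case (dg) tensor products of K-flat complexes.

It is convenient to express $\gamma$ through base changes. Let $\cG$ be the $\oo$-category of triples $(N\in\cD,\ M\in\bV,\ N\to\gamma M)$. It is a base, whose colimits and tensor products are computed in $\cD\times\bV$. The projections $p:\cG\to\bV$ and $q:\cG\to\cD$ are base changes, and $p$ has the right adjoint $M\mapsto(\gamma M,M,\mathrm{id})$. Composing the right adjoint of $p_*$ with $q_*$ gives a lax symmetric monoidal functor
\[
\gamma_*:\Cat(\bV)\to\Cat(\cD),
\]
which applies $\gamma$ to mapping objects. It inverts exactly the quasi-equivalences. (In case (sp) we use this name for the Dwyer--Kan equivalences.)

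Let $\Cat^{\perf}_R=\Mod_{\Perf(R)}(\Cat^{\perf}_\oo)$. The following is known.

\begin{prop}\label{morita}
The functor $L:\Cat(\cD)\to\Cat^{\perf}_R$ that takes compact objects in enriched presheaves is symmetric monoidal. It has a fully faithful right adjoint, and the components of the unit are fully faithful enriched functors.
\end{prop}

\begin{proof}
By the main theorems of \cite{RZ}, the enriched presheaf functor is symmetric monoidal. It identifies $\Cat(\cD)$ with the $\oo$-category of presentable $\cD$-modules marked by a generating set of equivalence classes of atomic objects, and module functors preserving the markings. For $\cD=\Mod_R$ the atomic objects are the compact ones. The Ind-construction identifies $\Cat^{\perf}_R$, symmetric monoidally, with the compactly generated $\cD$-modules and the module functors preserving compact objects. So $L$ forgets the marking, and its right adjoint marks all compact objects.
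\end{proof}

The composite $L\gamma_*$ sends a category to its perfect modules, and inverts exactly the Morita equivalences. For a dg category $A$, the object $\gamma_*A$ is $L$-local if and only if $A$ is pretriangulated and idempotent-complete; see \cite{Co,Do}.

\begin{nota}
Fix a small $\oo$-operad $\cP$. We put
\[
\cA=\Alg_\cP(\Cat(\bV)),\qquad \cB=\Alg_\cP(\Cat(\cD)).
\]
The functor $\gamma_*$ induces $\Phi:\cA\to\cB$. The functor $L$ induces $L:\cB\to\Alg_\cP(\Cat^{\perf}_R)$, which again has a fully faithful right adjoint. We put $\theta=L\Phi$. The classes $W_0$ and $W$ consist of the morphisms of $\cA$ that are, at every color, quasi-equivalences and Morita equivalences respectively. They are the morphisms inverted by $\Phi$ and by $\theta$.
\end{nota}

\subsection{Review of Localizations}
For a functor $\Psi:\mathcal C\to\mathcal E$ and a diagram $\sigma:[n]\to\mathcal E$, let $\Lift(\sigma)$ be the fiber of $\Fun([n],\mathcal C)\to\Fun([n],\mathcal E)$ over $\sigma$. We say that $\Psi$ \emph{has contractible lifts} if $\Lift(\sigma)$ is weakly contractible for all $n\ge0$ and all $\sigma$.

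\begin{lem}\label{criterion}
Suppose that $\Psi$ has contractible lifts. Let $\mathcal E'\to\mathcal E$ be any functor, and let $\mathcal E'\to\mathcal E''$ have a fully faithful right adjoint. Then $\mathcal C\times_{\mathcal E}\mathcal E'\to\mathcal E''$ is a localization at the morphisms it inverts.
\end{lem}

\begin{proof}
The hypothesis is stable under pullback, so we may assume $\mathcal E'=\mathcal E$. Let $\Fun([n],\mathcal C)^w$ be the subcategory of natural transformations inverted by $\Psi$. It maps to the space $\Map([n],\mathcal E)$ with fibers $\Lift(\sigma)$, so $|\Fun([n],\mathcal C)^w|\simeq\Map([n],\mathcal E)$. By \cite[3.8]{MG}, the $\oo$-category generated by the simplicial space $|\Fun([\bullet],\mathcal C)^w|$ is the localization of $\mathcal C$. So $\Psi$ is a localization. Every morphism of $\mathcal E$ lifts to $\mathcal C$, so the composite with the localization $\mathcal E\to\mathcal E''$ is one too.
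\end{proof}

\begin{rem}\label{ordinary}
By the classical coherence theorems, algebras over $\EE_1$, $\EE_2$ and $\EE_\oo$ in $\Cat(\bV)$ form the usual $(2,1)$-categories of monoidal, braided and symmetric monoidal $\bV$-categories and strong functors. The same holds without units. Each of these $(2,1)$-categories, like $\Cat(\bV)$ itself, has cotensors with $\Delta^1$. The cotensor of $A$ is the category of isomorphisms in $A$, which is equivalent to $A$. By the dual of \cite[1.3.4.7]{HA}, such a $(2,1)$-category is the localization of its underlying ordinary category at the equivalences. So we may discard the $2$-cells before inverting $W_0$ or $W$. This also applies to the weakly unital variants.
\end{rem}

\section{Free Algebras and Diagram Spaces}\label{sec:free}

In this section we compute the $\cP$-monoidal enriched $\oo$-category freely generated by a set of objects and a family of morphisms between words in those objects.

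\subsection{Algebras with a Fixed Set of Generating Objects}
For a color $c$ of $\cP$, let $\Free_c:\Cat(\cV)\to\Alg_\cP(\Cat(\cV))$ be left adjoint to evaluation at $c$. Let $S$ be a \emph{colored set}, that is, a set with a color $c(s)$ assigned to each element. Let $G=(G_c)$ be the free $\cP$-algebra on $S$ in spaces. Its image under the base change $\Spc\to\Cat(\cV)$ is
\[
F^S_\cV=\coprod_{s\in S}\Free_{c(s)}(\mathbf 1).
\]
Choose a set $X_c$ containing one point of each component of $G_c$, and put $E=\coprod_c X_c\times X_c$. We write an element of $E$ as $\epsilon=(\epsilon^-,\epsilon^+)$.

Let $\Alg^S(\cV)$ be the $\oo$-category of algebras $A$ under $F^S_\cV$ such that $F^S_\cV\to A$ is essentially surjective at each color. Define $U:\Alg^S(\cV)\to\cV^E$ by $(UA)_\epsilon=A(\epsilon^-,\epsilon^+)$.

\begin{lem}\label{monadic}
The subcategory $\Alg^S(\cV)$ is closed under colimits of algebras under $F^S_\cV$. The functor $U$ is conservative, preserves sifted colimits, and has a left adjoint $F_\cV$. In particular it is monadic. Base changes commute with this adjunction.
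\end{lem}

\begin{proof}
By (E3), the full image of $F^S_\cV$ in an algebra is a subalgebra. This gives a right adjoint to the inclusion of $\Alg^S(\cV)$, and proves the first claim. Conservativity follows from (E3). Sifted colimits of algebras are computed one color at a time \cite[3.2.3.1]{HA}, so $U$ preserves them by (E4).

Define $F_\cV(M)$ by attaching to $F^S_\cV$, for each $\epsilon\in E$ of color $c$, the algebra $\Free_c([1](M_\epsilon))$ along the two objects $\epsilon^-,\epsilon^+$. For any algebra $A$ under $F^S_\cV$, maps $F_\cV(M)\to A$ correspond to families of maps $M_\epsilon\to A(\epsilon^-,\epsilon^+)$. Hence the identity of $F_\cV(M)$ factors through the full image of $F^S_\cV$, and $F_\cV(M)$ lies in $\Alg^S(\cV)$. The last claim follows from this construction and (E1).
\end{proof}

Let $\Sigma_E$ be the groupoid of finite sets $I$ with a function $e:I\to E$, under disjoint union. The $\oo$-category $\cV_E=\Fun(\Sigma_E^{op},\Spc)$, with Day convolution, is the free base on an $E$-indexed family of objects $M^{\mathrm{univ}}$.

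\begin{defn}
For $e:I\to E$ and $x,y\in X_c$, the \emph{diagram space} $T(e;x,y)$ is the value at $(I,e)$ of the presheaf $F_{\cV_E}(M^{\mathrm{univ}})(x,y)$. The finite group $\Aut(I,e)$ acts on it. The set $I$ may be empty.
\end{defn}

Every family $M\in\cV^E$ is the image of $M^{\mathrm{univ}}$ under a base change. Writing $M^{\otimes e}=\bigotimes_{i\in I}M_{e_i}$, we obtain from Lemma \ref{monadic}
\begin{equation}\label{freeformula}
F_\cV(M)(x,y)\simeq\colim_{(I,e)\in\Sigma_E}T(e;x,y)\otimes M^{\otimes e}
\simeq\coprod_{(I,e,T_0)}\big(T_0\otimes M^{\otimes e}\big)_{h\Gamma}.
\end{equation}
The coproduct runs over the isomorphism classes of triples in which $T_0$ is a component of $T(e;x,y)$, and $\Gamma\subset\Aut(I,e)$ is the stabilizer of $T_0$.

If $\cV$ is an ordinary category, the summand is the object of ordinary coinvariants $(M^{\otimes e})_\Gamma$. In that case the unit and multiplication of the monad $UF_\cV$ are obtained by base change from the universal ordinary case $\Fun(\Sigma_E^{op},\mathrm{Set})$. They therefore make $\pi_0T$ an $E$-colored operad in sets, and $\Alg^S(\cV)$ is the ordinary category of $\pi_0T$-algebras in $\cV$.

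\begin{defn}\label{regular}
The $\oo$-operad $\cP$ is \emph{$R$-acyclic} if $R\otimes T_0\to R$ is an equivalence for every component $T_0$ of every diagram space, for every $S$. It is \emph{$k$-regular} if it is $Hk$-acyclic and the stabilizer of each such component has order invertible in $k$.
\end{defn}

\subsection{A Formula for the Diagram Spaces}
For a finite family of colors $c_J=(c_j)_{j\in J}$, define the space of \emph{contexts with holes $J$} by
\[
G(c_J;c)=\coprod_{m\ge0}\Big(\coprod_{s\in S^m}\cP\big(c_J,c(s_1),\dots,c(s_m);c\big)\Big)_{h\Sigma_m}.
\]
Thus $G(\emptyset;c)=G_c$. Operadic composition lets us fill the hole $j$ with a point of $G_{c_j}$.

Fix $e:I\to E$ and $x,y\in X_c$. For $J\subset I$ write $G(J)=G(c_J;c)$, where $c_j$ is the color of $e_j$. Filling all holes with the points $e_j^-$, or all with the points $e_j^+$, gives a span $G_c\leftarrow G(J)\to G_c$.

Let $\Pi(I)$ be the poset of ordered partitions of $I$ into nonempty blocks, where $\rho\le\pi$ if $\rho$ refines $\pi$. It is the face poset of a permutohedron, and its minimal elements are the total orders of $I$. For $\pi=(J_1|\cdots|J_r)$ put
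\[
Z_\pi=\{x\}\times_{G_c}G(J_1)\times_{G_c}\cdots\times_{G_c}G(J_r)\times_{G_c}\{y\}.
\]
If $I$ is empty, this is the space of paths from $x$ to $y$ in $G_c$. For $J=J'\sqcup J''$ there is a map
\begin{equation}\label{split}
G(J)\to G(J')\times_{G_c}G(J'').
\end{equation}
Its first component fills the holes in $J''$ with the $e^-_j$, and its second fills the holes in $J'$ with the $e^+_j$. These maps give $Z_\pi\to Z_\rho$ for $\rho\le\pi$.

\begin{prop}\label{formula}
These maps underlie a functor $Z:\Pi(I)^{op}\to\Spc$, and there is an equivalence
\[
T(e;x,y)\simeq\colim_{\pi\in\Pi(I)^{op}}Z_\pi,
\]
natural in $(I,e)\in\Sigma_E$.
\end{prop}

\begin{proof}
Let $Y$ be the $\cP$-algebra in simplicial spaces obtained from the constant algebra $G$ by freely attaching a copy of $\Delta^1$ from $\epsilon^-$ to $\epsilon^+$ for each $\epsilon\in E$. A nonconstant map $[r]\to[1]$ jumps along exactly one of the $r$ consecutive edges. Hence $Y_r$ is the free $\cP$-algebra in spaces on $S\sqcup(E\times\{1,\dots,r\})$. The localization from simplicial spaces to $\Cat_\oo$ preserves colimits and finite products. So it carries $Y$ to $F_{\Spc}(*)$, where $*$ is the constant family of points.

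This algebra is also the image of $F_{\cV_E}(M^{\mathrm{univ}})$ under the base change $\cV_E\simeq\Spc_{/\Sigma_E}\to\Spc$. The map to the terminal $\cV_E$-category therefore gives a map of $\cP$-algebras $F_{\Spc}(*)\to B\Sigma_E$, where $B\Sigma_E$ has one object with endomorphisms $\Sigma_E$. By definition, $T(e;x,y)$ is the fiber of $F_{\Spc}(*)(x,y)\to\Sigma_E$ over $(I,e)$. The corresponding map on $r$-simplices $Y_r\to\Sigma_E^r$ sends $S$ to the unit and $(\epsilon,m)$ to $\epsilon$ in the $m$th factor. As $Y_r$ is free, this determines it. A point of $\Sigma_E^r$ is an $E$-labeled finite set $J$ with a function $J\to\{1,\dots,r\}$. The fiber over it, at the color $c$, is $G(J)$.

A \emph{necklace} is a simplicial set $N=\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$ obtained by joining simplices, called beads, end to end. Maps of necklaces preserve the two endpoints. By \cite[Theorem A]{BS}, the mapping space from $x$ to $y$ in the $\oo$-category generated by a simplicial space $Y$ is the colimit, over all necklaces, of the spaces $\Map_{x,y}(N,Y)$ of maps with endpoints $x$ and $y$.

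Let $\mathrm{ed}(N)$ be the set of edges joining consecutive vertices of $N$. A map $N\to N'$ induces $\mathrm{ed}(N')\to\mathrm{ed}(N)$, which sends an edge to the unique edge whose image passes over it. Let $\cN$ be the category of pairs $(N,f:I\to\mathrm{ed}(N))$. Taking fibers over $(I,e)$ in the necklace formula gives
\[
T(e;x,y)\simeq\colim_{(N,f)\in\cN^{op}}Z(N,f).
\]
Here $Z(N,f)\simeq Z_{\pi(N,f)}$, where $\pi(N,f)$ consists of the nonempty preimages of the beads. Indeed, a bead with empty preimage contributes a factor $G_c$, which cancels in the fiber product. A simplicial operator acts on a generator $(\epsilon,m)$ by replacing it with $\epsilon^-$, with $\epsilon^+$, or with another generator $(\epsilon,m')$. So the morphisms of $\cN$ act by the maps \eqref{split}, and those that do not change $\pi(N,f)$ act by equivalences.

It remains to show that $\pi:\cN\to\Pi(I)$ is a localization, for then $Z$ descends to $\Pi(I)^{op}$ with the same colimit. Collapsing the edges outside the image of $f$ is a reflection of $\cN$ onto the full subcategory where $f$ is surjective. An object of this subcategory is a pair $\rho\le\pi$, given by the partitions of $I$ by edges and by beads. There is a morphism $(\rho,\pi)\to(\rho',\pi')$, necessarily unique, exactly when $\rho'\le\rho$ and $\pi\le\pi'$. The projection $(\rho,\pi)\mapsto\pi$ is a cocartesian fibration, and its fiber over $\pi$ has the initial object $(\pi,\pi)$. It is therefore a localization \cite[2.1.4]{Hi2}.
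\end{proof}

\subsection{Comparing Free Algebras}
In case (sp) we use the following theorem of Pavlov and Scholbach \cite{PS1,PS2}. For any colored operad in sets, its algebras in $\bV$ have a model structure transferred from the positive stable model structure, and this model category presents the $\oo$-category of its algebras in $\cD$. In particular, the derived forgetful functor preserves sifted colimits, and the orbits in the free algebra on a positive cofibrant object are homotopy orbits.

\begin{prop}\label{freecomparison}
For $M\in\bV^E$ there is a natural map of algebras
\[
\kappa:F_\cD(\gamma M)\to\Phi F_\bV(M),
\]
compatible with the generating objects and morphisms. It is an equivalence in case \textup{(dg)} if $\cP$ is $k$-regular and each $M_\epsilon$ is K-flat. It is an equivalence in case \textup{(sp)} if $\cP$ is $R$-acyclic and each $M_\epsilon$ is positive cofibrant.
\end{prop}

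\begin{proof}
Let $\tilde M=(\gamma M,M,\mathrm{id})\in\cG^E$. By Lemma \ref{monadic} we have $p_*F_\cG(\tilde M)\simeq F_\bV(M)$ and $q_*F_\cG(\tilde M)\simeq F_\cD(\gamma M)$. Define $\kappa$ by applying $q_*$ to the unit of the adjunction between $p_*$ and its right adjoint. On mapping objects, $\kappa$ is the structure map of the object $F_\cG(\tilde M)(x,y)$ of $\cG$. By \eqref{freeformula} for the base $\cG$, it is the sum of the canonical maps
\[
\big(T_0\otimes(\gamma M)^{\otimes e}\big)_{h\Gamma}\to\big(\gamma(M^{\otimes e})\big)_{h\Gamma}\to\gamma\big((M^{\otimes e})_\Gamma\big).
\]
The first map is an equivalence by the acyclicity of $T_0$ and the hypothesis on $M$. The second is an equivalence in case (dg) because $|\Gamma|$ is invertible, and in case (sp) by the theorem just quoted, applied to $\pi_0T$.
\end{proof}

\section{Flag Operads}

In this section we give a combinatorial condition under which all components of the diagram spaces are contractible. We then verify it for the operads in the introduction.

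\subsection{The Flag Condition}
Let $a_J=(a_j)_{j\in J}$ be a finite family of points $a_j\in G_{c_j}$, and let $x\in G_c$. The space $\Occ(a_J;x)$ of \emph{occurrences} of $a_J$ in $x$ is the fiber over $x$ of the map $G(c_J;c)\to G_c$ that fills the holes with the $a_j$. Filling only some of the holes gives restriction maps $\Occ(a_J;x)\to\Occ(a_{J'};x)$ for $J'\subset J$. An occurrence of $a$ and an occurrence of $a'$ are \emph{disjoint} if they are the restrictions of a point of $\Occ(a,a';x)$.

\begin{defn}
The $\oo$-operad $\cP$ is \emph{flag} if the following hold for all $S$, $a_J$ and $x$.
\begin{itemize}
\item[(F1)] The spaces $G_c$ are $1$-truncated, and $\Occ(a_J;x)$ is discrete.
\item[(F2)] The map $\Occ(a_J;x)\to\prod_j\Occ(a_j;x)$ is injective, and its image consists of the pairwise disjoint families.
\end{itemize}
It is \emph{strictly flag} if, in addition, no occurrence is disjoint from itself.
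\end{defn}

\begin{thm}\label{flag}
If $\cP$ is flag, every component of every diagram space is contractible. If $\cP$ is strictly flag, the stabilizers of the components are also trivial. Hence a flag operad is $R$-acyclic for every $R$ and regular over every $\mathbb Q$-algebra, and a strictly flag operad is regular over every ring.
\end{thm}

\begin{proof}
Fix $e:I\to E$ and $x,y\in X_c$. We call a point of $G(J)$ a \emph{cube}, and an \emph{edge} or a \emph{square} if $|J|$ is $1$ or $2$. Filling each hole $j$ with one of $e_j^\pm$ gives a vertex of the cube. Reopening one hole gives an edge at that vertex, incoming or outgoing according to the sign. For a fixed choice of signs, the space of cubes with vertex $z$ is $\Occ((e_j^\pm)_{j\in J};z)$. So (F2) says:
\begin{itemize}
\item[$(*)$] A family of edges at $z$ spans at most one cube, and it spans a cube if and only if any two of its members span a square.
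\end{itemize}
The space $Z_\pi$ is an iterated fibration whose fibers are spaces of occurrences and a path space of $G_c$. So it is a set by (F1). Applying $(*)$ at the middle vertex in \eqref{split} shows that the maps $Z_\pi\to Z_\rho$ are injective.

\emph{Step 1: Exchanges.} A \emph{path} is an element of $Z_\rho$ for some total order $\rho$. If its $m$th and $(m+1)$st edges span a square, we may replace them by the other two sides of that square. This defines partial involutions $\tau_m$ on the set of paths, lying over the adjacent transpositions of total orders. If $|m-m'|\ge2$, then $\tau_m\tau_{m'}=\tau_{m'}\tau_m$ as partial maps.

We claim that also $\tau_m\tau_{m+1}\tau_m=\tau_{m+1}\tau_m\tau_{m+1}$ as partial maps. Suppose the left side is defined on a path, and write the successive orders of the three edges involved as
\[
ijl,\qquad jil,\qquad jli,\qquad lji.
\]
Let $z$ be the vertex following the edge $j$ in the two middle paths. At $z$ there are an incoming edge $j$ and outgoing edges $i$ and $l$. The three exchanges provide squares spanned at $z$ by $\{j,i\}$, by $\{i,l\}$ and by $\{j,l\}$. By $(*)$ these squares are faces of a cube. The six paths through this cube show that the right side is defined and has the same value. The converse is symmetric.

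\emph{Step 2: Orbits.} By Tits' solution of the word problem \cite[2.33]{AB}, a word in the adjacent transpositions can be changed into any reduced word for the same permutation using only commutation moves, braid moves, and deletions of two equal adjacent letters. By Step 1, these moves preserve both the property of being defined on a given path and the value there. Hence:
\begin{itemize}
\item[$(**)$] If two paths lie in the same orbit, then every reduced word carrying the order of the first to the order of the second is defined on the first and carries it to the second.
\end{itemize}
Let $\Omega$ be an orbit. By $(**)$, a path in $\Omega$ is determined by its order, and the orders that occur form a convex set of chambers in the Coxeter complex of the symmetric group. A convex set of chambers is an intersection of half-spaces \cite[3.94]{AB}. So these orders are exactly the linear extensions of a strict partial order $\prec$ on $I$.

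\emph{Step 3: Cubes.} The paths refining an element of $Z_\pi$ all lie in one orbit, and we say that the element belongs to that orbit. Let $\Pi_\prec$ be the poset of those $\pi$ in which $i$ lies in an earlier block than $j$ whenever $i\prec j$. By Step 2 and injectivity, at most one element of $Z_\pi$ belongs to $\Omega$, and there is none unless $\pi\in\Pi_\prec$.

We show that there is one for each $\pi\in\Pi_\prec$, by descending induction on the number of blocks. For total orders this is Step 2. Otherwise split a block $J$ of $\pi$ as $(j\,|\,J\setminus j)$, and let $\zeta$ be the element over the resulting partition that belongs to $\Omega$. For $l\in J\setminus j$, refine $\zeta$ to a path in which $l$ immediately follows $j$. Transposing $j$ and $l$ gives another linear extension, so by $(**)$ these two edges span a square. By $(*)$, the element $\zeta$ lifts to $Z_\pi$.

By Proposition \ref{formula}, the space $T(e;x,y)$ is the realization of the category of elements of $Z$. We have shown that this category is the disjoint union, over the orbits, of the posets $\Pi_\prec$.

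\emph{Step 4: Contractibility.} Let $V\subset\mathbb R^I$ be the nonempty open convex set where $t_i<t_j$ for all $i\prec j$. For $\pi\in\Pi_\prec$, let $V_\pi\subset V$ be the nonempty open convex set where $t_i<t_j$ whenever $i$ lies in an earlier block than $j$. For $t\in V$, the poset $\{\pi\in\Pi_\prec:t\in V_\pi\}$ has a least element, the partition of $I$ by the values of $t$. By \cite[A.3.1]{HA} we get $V\simeq\colim_\pi V_\pi\simeq|\Pi_\prec|$. So $|\Pi_\prec|$ is contractible.

\emph{Step 5: Stabilizers.} Suppose that $g\neq1$ in $\Aut(I,e)$ preserves $\Omega$. It acts on paths by relabeling their edges, and it preserves $\prec$. Let $i$ be minimal among the elements moved by $g$, and let $j=g(i)$. The set $I_0=\{l:l\prec i\}$ is fixed pointwise, so it also equals $\{l:l\prec j\}$. Hence $\Omega$ contains a path $w$ whose order begins with $I_0,i,j$, and $i$ and $j$ can be exchanged in $w$. Call the result $w'$.

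The orders of $gw$ and $w'$ both begin with $I_0,j,i$, with the same order on $I_0$. A reduced word relating them involves only later positions, so by $(**)$ these two paths have the same initial segment. Now consider the vertex reached after $I_0$. The outgoing edge $j$ of $w'$ is the outgoing edge $j$ of $gw$, which is the outgoing edge $i$ of $w$, relabeled. These two edges are thus the same occurrence of $e_i^-=e_j^-$. They span a square, so this occurrence is disjoint from itself, and $\cP$ is not strictly flag.
\end{proof}

\subsection{Examples of Flag Operads}

\begin{prop}\label{examples}
The operad $\EE_\oo$ is flag. The trivial operad and the operads $\EE_1^{\nun}$, $\EE_2^{\nun}$ and $\EE_\oo^{\nun}$ are strictly flag.
\end{prop}

\begin{proof}
For the trivial operad, $G=S$ and there are no contexts with two or more holes.

For $\EE_1^{\nun}$, the space $G$ is the set of nonempty words in $S$. An occurrence of $a_J$ in $x$ is a family of pairwise disjoint intervals of $x$ spelling the words $a_j$. The conditions follow.

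For $\EE_\oo$, the space $G$ is the groupoid of finite $S$-labeled sets, and $\Occ(a_J;x)$ is the set of label-preserving injections $\coprod_ja_j\to x$. This gives (F1) and (F2). For $\EE_\oo^{\nun}$ the description is the same with nonempty sets, so no occurrence is disjoint from itself.

For $\EE_2^{\nun}$, the space $G$ is the space of nonempty finite $S$-labeled configurations in the plane. Contexts are configurations with additional points indexed by $J$. All these spaces are aspherical. Filling holes is injective on components, since a component is determined by the number of points with each label. On fundamental groups it is the cabling homomorphism. This is injective: each $a_j$ is nonempty, so a braid is recovered from its cabling by deleting all but one strand of each cable. This proves (F1). It also shows that the labeled braid group $B_x=\pi_1(G,x)$ acts transitively on $\Occ(a_J;x)$ when that set is nonempty.

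An occurrence $o$ consists of a context and a path from the filled context to $x$. Extending the path to an ambient isotopy carries the little discs to disjoint discs $D_j$, with $D_j\cap x\cong a_j$ as labeled sets. Conversely, every such family of discs comes from an occurrence. The isotopy class of $\partial D_j$ in the complement of $x$ depends only on the restriction $o_j\in\Occ(a_j;x)$, and does so $B_x$-equivariantly. The stabilizer $H$ of $o$ is the group of cabled braids. Let $B(D_j)\subset B_x$ be the subgroup of braids supported in $D_j$. We use two standard facts.
\begin{itemize}
\item A braid preserving the isotopy class of each $\partial D_j$ has the form $(\prod_jb_j)h$ with $b_j\in B(D_j)$ and $h\in H$. This is its decomposition into interior braids and a tubular braid \cite{GW}.
\item Finitely many simple closed curves that can pairwise be made disjoint by isotopies can be made disjoint simultaneously \cite[Chapter 1]{FM}.
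\end{itemize}

Suppose that $\beta\in B_x$ fixes every $o_j$, and write $\beta=(\prod b_j)h$. Deleting the strands that do not start in $D_j$ turns $\beta$ into $b_j$. It also turns $\beta$ into the trivial braid, because $\beta$ fixes $o_j$ and so these strands form a cable. Hence $\beta\in H$. By transitivity, the map in (F2) is injective.

Now let $(o_j)$ be a pairwise disjoint family. Represent the associated curves disjointly. They enclose disjoint nonempty subsets of $x$, so they bound disjoint discs $D_j$. Let $o'$ be an occurrence of $a_J$ with these discs. A braid carrying $o'_j$ to $o_j$ preserves the class of $\partial D_j$, so $o_j=b_jo'_j$ for some $b_j\in B(D_j)$. The group $B(D_l)$ fixes $o'_j$ and commutes with $B(D_j)$ for $l\ne j$. Hence $(\prod b_j)o'$ restricts to $(o_j)$, which proves (F2). Finally, disjoint occurrences enclose disjoint nonempty subsets of $x$, so they are distinct.
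\end{proof}

\begin{prop}\label{resolution}
Every small $\oo$-operad is the localization of a strictly flag colored operad in sets at a set of unary operations.
\end{prop}

\begin{proof}
Represent the $\oo$-operad by a normal dendroidal set $\cX$, using \cite{HM}. The operad of elements $\cP$ of $\cX$ has as colors the trees $\Lambda$ equipped with a map to $\cX$. An operation $(\Lambda_1,\dots,\Lambda_m)\to\Lambda$ is a family of maps $f_i:\Lambda_i\to\Lambda$ over $\cX$ such that the images of the roots are distinct and are the leaves of a subtree of $\Lambda$ with the same root as $\Lambda$. Such a subtree is unique. The main theorem of \cite{Pr} states that evaluation at the root exhibits $\cX$ as a localization of $\cP$ at a set of unary operations.

We check that $\cP$ is strictly flag. The symmetric groups act freely on its operations, so all spaces of contexts are sets, and (F1) holds. A point $x\in G_\Lambda$ is a subtree $\Lambda_x$ with the same root as $\Lambda$, together with a decoration of each leaf. A decoration of the leaf $\ell$ is an element $s\in S$ and a map $c(s)\to\Lambda$ over $\cX$ sending the root to $\ell$.

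An occurrence of $a\in G_{\Lambda'}$ in $x$ amounts to a map $f:\Lambda'\to\Lambda$ over $\cX$ with two properties. It sends the root to an edge $r$ of $\Lambda_x$, and it carries the decorated leaves of $a$ bijectively to the decorated leaves of $x$ at or above $r$. The context is recovered by cutting $\Lambda_x$ at $r$. In the same way, an occurrence of $a_J$ amounts to a family of such maps whose edges $r_j$ are distinct and pairwise incomparable. This is a condition on pairs, and it fails for two equal occurrences.
\end{proof}

\section{The Main Theorem}

In this section we pass from free algebras to arbitrary ones. In the first two subsections we assume that $\cP$ is $k$-regular in case (dg), and $R$-acyclic in case (sp). No model structure on $\cA$ is needed.

\subsection{Cell Attachments}
The \emph{object cell} is the functor $\emptyset\to\mathbf 1$. A \emph{morphism cell} is a functor $[1](K)\to[1](K')$. In case (dg) we require $K\to K'$ to be the inclusion of a shift of $k$ into its cone. In case (sp) we require it to be a positive cofibration between positive cofibrant modules.

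To \emph{attach} a cell $C\to C'$ to $A\in\cA$ along a functor $C\to A_c$ is to form the pushout $A'=A\amalg_{\Free_cC}\Free_cC'$. We say that $\Phi$ \emph{respects} the attachment if the induced map
\[
\Phi A\amalg_{\Free_c\gamma_*C}\Free_c\gamma_*C'\to\Phi A'
\]
is an equivalence. Note that $\gamma_*\mathbf 1\simeq\mathbf 1$ and $\gamma_*[1](K)\simeq[1](\gamma K)$.

By Proposition \ref{freecomparison} with $M=0$ we have $\Phi F^S_\bV\simeq F^S_\cD$. So $\Phi$ preserves the initial algebra, and induces functors $\Alg^S(\bV)\to\Alg^S(\cD)$ with $U\Phi\simeq\gamma U$. These preserve filtered colimits by Lemma \ref{monadic}.

\begin{lem}\label{fixedcells}
Let $A$ be obtained from $F^S_\bV$ by a transfinite sequence of attachments of morphism cells. Then $\Phi$ respects every attachment of a morphism cell to $A$.
\end{lem}

\begin{proof}
Write $F=F_\bV$. By induction $A$ lies in $\Alg^S(\bV)$. Up to isomorphism, each attachment is a pushout there along $FK\to FK'$, where $K$ and $K'$ are placed at a single index $\epsilon\in E$. We must show that $\Phi$ preserves the pushout $A'=A\amalg_{FK}FK'$.

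In case (sp), the functor $\Phi$ descends to the underlying $\oo$-category of the model category of $\pi_0T$-algebras. This $\oo$-category and $\Alg^S(\cD)$ are both monadic over $\cD^E$, and the monads agree by Proposition \ref{freecomparison}. So the induced functor is an equivalence, by the Barr--Beck--Lurie theorem. The algebra $A$ is cofibrant, so the pushout is a homotopy pushout, and the claim follows.

Now consider case (dg). Without its differential, $A$ is a free graded $\pi_0T$-algebra with one generator for each cell. The differential of a generator involves finitely many earlier generators. Thus $A$ is a filtered colimit of algebras with finitely many cells, and we may assume that $A$ has generators $z_1,\dots,z_r$. Let $z$ be the new generator of $A'$. Assign positive integer weights to $z_1,\dots,z_r,z$ in turn, so that the differential of each is a sum of terms of smaller weight. Then $A$ and $A'$ are graded by weight, and their differentials strictly lower the weight filtration.

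By \eqref{freeformula}, the complexes in $UFM$ are sums of complexes $(M^{\otimes e})_\Gamma$. These are retracts of $M^{\otimes e}$, because $|\Gamma|$ is invertible. Hence $UF$ preserves K-flatness. For the same reason, the quotients of the weight filtration of $UA$ are projective graded modules with zero differential. So $UA$ is K-flat.

Let $A_m=(FU)^{m+1}A$ be the bar resolution of $A$. The unit of the monad lifts the attaching map to maps $K\to(UF)^mUA$. The resulting maps $FK\to A_m$ are compatible with the faces, the degeneracies and the augmentation. So we obtain a simplicial algebra augmented over $A'$,
\[
A'_m=A_m\amalg_{FK}FK'=F\big((UF)^mUA\amalg_KK'\big).
\]
The square defining $A'_m$ is obtained by applying $F$ to a homotopy pushout of K-flat complexes. By Proposition \ref{freecomparison}, the functor $\Phi$ carries it to a pushout. It therefore suffices to show that $|\Phi A_\bullet|\simeq\Phi A$ and $|\Phi A'_\bullet|\simeq\Phi A'$. By Lemma \ref{monadic} we may check this after applying $U$.

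The first equivalence holds because $UA_\bullet\to UA$ is split. For the second, we must show that the direct sum total complex of the augmented simplicial complex $UA'_\bullet\to UA'$ is acyclic. All its terms inherit weight gradings. The face maps preserve weight, and the internal differentials strictly lower it. The weight filtration is exhaustive and bounded below, so it suffices to prove acyclicity after discarding the internal differentials. But then $A$ is a free algebra, so $A_\bullet\to A$ has an extra degeneracy consisting of maps of algebras. The same is then true of $A'_\bullet\to A'$, which is its coproduct with the free algebra on $z$.
\end{proof}

\begin{prop}\label{cells}
Let $(A_\alpha)_{\alpha\le\lambda}$ be a transfinite sequence of cell attachments starting at the initial algebra. Then $\Phi$ respects each attachment and preserves the colimit at each limit ordinal.
\end{prop}

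\begin{proof}
Let $S_\alpha$ be the colored set of object cells in $A_\alpha$. For $S\supset S_\alpha$ put $A^S_\alpha=A_\alpha\amalg_{F^{S_\alpha}_\bV}F^S_\bV$. The sequence $(A_\beta^S)_{\beta\le\alpha}$ starts at $F^S_\bV$, and each of its steps is an isomorphism or the attachment of a morphism cell. So $\Phi$ respects its attachments, by Lemma \ref{fixedcells}, and preserves its colimits. Taking $S=S_\alpha$ proves the claim for morphism cells. Comparing the sequences for $S_\alpha$ and for $S$, by induction on $\beta$, gives
\[
\Phi A_\alpha\amalg_{F^{S_\alpha}_\cD}F^S_\cD\simeq\Phi A^S_\alpha .
\]
Taking $S=S_{\alpha+1}$ proves the claim for object cells. For a limit ordinal $\mu$, take $S=S_\mu$. Since $F^S_\cD$ is the colimit of the $F^{S_\alpha}_\cD$, we obtain
\[
\colim_{\alpha<\mu}\Phi A_\alpha\simeq\colim_{\alpha<\mu}\Phi A^S_\alpha\simeq\Phi A_\mu.\qedhere
\]
\end{proof}

\subsection{Contractibility of Lifts}
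Let $\cJ$ be a finite poset. To attach a cell to a diagram $Q:\cJ\to\cA$ at $j$ is to attach it to $Q(j)$, and along the induced map to each $Q(j')$ with $j'>j$. This is a pushout along the left Kan extension of $\Free_cC\to\Free_cC'$ from $\{j\}$ to $\cJ$. A diagram is \emph{cellular} if it is obtained from the initial diagram by a transfinite sequence of such attachments. By Proposition \ref{cells}, the functor $\Phi$ carries this sequence to the corresponding sequence of pushouts and colimits in $\Fun(\cJ,\cB)$.

\begin{lem}\label{approx}\leavevmode
\begin{enumerate}
\item Every diagram $A:\cJ\to\cA$ receives an objectwise quasi-equivalence from a cellular diagram.
\item If $Q$ is cellular, every map $\Phi Q\to B$ in $\Fun(\cJ,\cB)$ extends along some map $Q\to Q'$ to an equivalence $\Phi Q'\to B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), attach an object cell for each object of each $A(j)_c$. Then apply the small object argument with morphism cells, so that the maps on mapping objects become trivial fibrations.

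For (2), attach an object cell for each equivalence class of objects of each $B(j)_c$. The map to $B$ extends, and becomes essentially surjective. From now on the sets of generating objects stay fixed. Consider an element of $\pi_n$ of the fiber of one of the maps
\[
\gamma Q(j)(x,y)\to B(j)(x,y).
\]
It consists of a map $R[n]\to\gamma Q(j)(x,y)$ and a nullhomotopy of its image. Choose a morphism cell with $\gamma K\simeq R[n]$ and $\gamma K'\simeq0$, and represent the map by $K\to Q(j)(x,y)$. In case (sp) we first make the mapping objects fibrant by attaching cells that are weak equivalences, which does not change $\Phi Q$. Now attach the chosen cell at $j$. Since $\Phi$ respects the attachment, the nullhomotopy extends the map to $B$, and the given element becomes zero in the new fiber. Do this for all such elements, and repeat countably many times. In the colimit all the fibers vanish, so the map to $B$ is also fully faithful.
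\end{proof}

\begin{prop}\label{lifts}
The functor $\Phi:\cA\to\cB$ has contractible lifts.
\end{prop}

\begin{proof}
Let $\sigma:[n]\to\cB$. Lemma \ref{approx}(2), applied to the initial diagram, shows that $\Lift(\sigma)$ is nonempty. By simplicial approximation, every map from a sphere to $|\Lift(\sigma)|$ is represented by a functor $\cI\to\Lift(\sigma)$ from a finite poset. It suffices to connect such a functor to a constant one by natural transformations.

Let $v:\cI\times[n]\to[n]$ be the projection. Our functor is a diagram $A:\cI\times[n]\to\cA$ with an equivalence $\Phi A\simeq v^*\sigma$. Choose $Q\to A$ as in Lemma \ref{approx}(1). The left Kan extension $v_!$ carries the attachment of a cell at $(i,m)$ to the attachment of the same cell at $m$. So $v_!Q$ is cellular, and induction on the cells shows that $v_!\Phi Q\to\Phi v_!Q$ is an equivalence. The equivalence $\Phi Q\simeq v^*\sigma$ therefore corresponds to a map $\Phi v_!Q\to\sigma$. By Lemma \ref{approx}(2), this extends along some $v_!Q\to Q'$ to an equivalence $\Phi Q'\simeq\sigma$. The maps
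\[
A\longleftarrow Q\longrightarrow v^*Q'
\]
are compatible with the equivalences to $v^*\sigma$. They form the required zigzag in $\Fun(\cI,\Lift(\sigma))$.
\end{proof}

\subsection{The Theorem and Its Corollaries}
We now drop the standing assumption on $\cP$.

\begin{thm}\label{main}
Let $\cP$ be a small $\oo$-operad and $k$ a commutative ring. The following are equivalent.
\begin{enumerate}
\item $\cP$ is $k$-regular.
\item $\Phi:\Alg_\cP(\dg)[W_0^{-1}]\to\Alg_\cP(\Cat(\Mod_{Hk}))$ is an equivalence.
\item $\theta:\Alg_\cP(\dg)[W^{-1}]\to\Alg_\cP(\Cat^{\perf}_k)$ is an equivalence.
\item $\theta$ is essentially surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) implies (2) and (3) by Proposition \ref{lifts} and Lemma \ref{criterion}. Each of (2) and (3) implies (4). Assume (4).

Fix a colored set $S$ and a family of sets $N=(N_\epsilon)_{\epsilon\in E}$. Let $M_\epsilon$ be the free $k$-module on $N_\epsilon$, placed in degree zero, and let $B=F_\cD(\gamma M)$. By base change, $B(x,y)$ is the complex of $k$-chains on $F_{\Spc}(N)(x,y)$. Choose $A\in\cA$ with $\theta A\simeq LB$.

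We may assume that each $A_c$ is pretriangulated and idempotent-complete. To see this, let $\hat C$ denote the essentially small dg category of countably generated semi-free perfect modules over a dg category $C$. Every perfect module is quasi-isomorphic to such a module. Induction and external tensor products preserve these modules. So $C\mapsto\hat C$ is a lax symmetric monoidal endofunctor of the $(2,1)$-category $\dg$, and the Yoneda embedding is a monoidal transformation to it. We replace $A$ by the Morita equivalent algebra $\hat A$.

Now $\Phi A$ is $L$-local, so Proposition \ref{morita} gives a fully faithful map of algebras $f:B\to\Phi A$. Represent the images of the generating objects by objects of $A$, and then the images of the generating morphisms by cycles. This defines a map $F_\bV(M)\to A$, and by the universal property of $B$ the map $f$ factors as
\[
B\xrightarrow{\ \kappa\ }\Phi F_\bV(M)\to\Phi A.
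\]
The mapping complexes of $F_\bV(M)$ are concentrated in degree zero. Since $f$ is fully faithful, $B(x,y)$ has no homology in positive degrees. Thus every component of $F_{\Spc}(N)(x,y)$ has the $k$-homology of a point.

Given $e:I\to E$, take $N_\epsilon=e^{-1}(\epsilon)$. In \eqref{freeformula}, the union of the components in which each element of $I$ is used exactly once is $T(e;x,y)$. So each component $T_0$ of a diagram space is $k$-acyclic. Next take each $N_\epsilon$ to be a point. Then \eqref{freeformula} shows that $(T_0)_{h\Gamma}$ is $k$-acyclic, and hence so is $B\Gamma$. If a prime $\ell$ dividing $|\Gamma|$ were not invertible in $k$, then $k$ would map to a field of characteristic $\ell$, and $B\Gamma$ would be acyclic over that field. This is impossible, because a finite group of order divisible by $\ell$ has nonzero mod $\ell$ homology in some positive degree \cite{Sw}. So (1) holds.
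\end{proof}

When these conditions hold, every algebra in $\Cat^{\perf}_k$ has a pretriangulated idempotent-complete model, by (2). Every finite chain of morphisms is represented by morphisms between suitable such models, by Proposition \ref{lifts}.

\begin{cor}\label{classical}
Let $k\neq 0$. The functor $\theta$ is an equivalence for $\EE_\oo$ if and only if $k$ is a $\mathbb Q$-algebra. It is not essentially surjective for $\EE_n$ if $1\le n<\oo$. For $1\le n\le\oo$, it is an equivalence for $\EE_n^{\nun}$ if and only if $n\in\{1,2,\oo\}$.
\end{cor}

\begin{proof}
The positive statements follow from Theorem \ref{flag}, Proposition \ref{examples} and Theorem \ref{main}. For the others we use Proposition \ref{formula} to show that regularity fails.

For $\EE_n$ with $1\le n\le\oo$, take $S=\emptyset$. Then $G$ is contractible and $E$ has one element. If $n<\oo$ and $|I|=2$, the diagram space is the pushout of $*\leftarrow\EE_n(2)\to *$. This is $S^n$, which is not acyclic. If $n=\oo$, every $Z_\pi$ is contractible, so the diagram space is contractible and its stabilizer is the whole symmetric group on $I$. Regularity then forces every positive integer to be invertible in $k$.

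For $\EE_n^{\nun}$ with $3\le n<\oo$, let $x$ be a configuration of two points with different labels, and let $I=\emptyset$. The diagram space from $x$ to $x$ is $\Omega S^{n-1}$. It is connected and has nonzero homology in degree $n-2$.
\end{proof}

\begin{cor}\label{weakunit}
For every commutative ring $k$ and $n\in\{1,2,\oo\}$ there is an equivalence
\[
N(\mathrm{Mon}_n(k))[W^{-1}]\simeq\Alg_{\EE_n}(\Cat^{\perf}_k).
\]
\end{cor}

\begin{proof}
Take $\cP=\EE_n^{\nun}$, which is $k$-regular. A \emph{quasi-unit} of $B\in\cB$ is a map $u:\mathbf 1\to B$ such that left and right multiplication by $u$ are homotopic to the identity. By \cite[5.4.4.5, 5.4.4.7]{HA}, forgetting the unit identifies $\Alg_{\EE_n}(\Cat(\cD))$ with the subcategory $\cB'\subset\cB$ of algebras that have a quasi-unit and morphisms that preserve quasi-units.

Let $A\in\cA$, and let $u$ be an object of $A$. If $u$ is a quasi-unit of $\Phi A$, it is clearly a weak unit of $A$. Conversely, let $u$ be a weak unit, and let $l_u$ be left multiplication by $u$ on $\Phi A$. Then $l_u\circ l_u\simeq l_{u\otimes u}\simeq l_u$. Since $l_u$ is an equivalence, $l_u\simeq\mathrm{id}$. The same argument applies on the right, so $u$ is a quasi-unit.

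Hence $\cA\times_\cB\cB'$ is the $(2,1)$-category whose underlying ordinary category is $\mathrm{Mon}_n(k)$. The functor $L:\cB'\to\Alg_{\EE_n}(\Cat^{\perf}_k)$ has a fully faithful right adjoint. The result follows from Proposition \ref{lifts}, Lemma \ref{criterion} and Remark \ref{ordinary}.
\end{proof}

\begin{cor}\label{alloperads}
For every small $\oo$-operad $\cO$ there are a colored operad in sets $\cP$ and a set $\cR$ of unary operations with the following property. For every $k$, the $\oo$-category $\Alg_\cO(\Cat^{\perf}_k)$ is the localization at $W$ of the full subcategory of $\Alg_\cP(\dg)$ on which $\cR$ acts by quasi-equivalences.
\end{cor}

\begin{proof}
Write $\cO\simeq\cP[\cR^{-1}]$ as in Proposition \ref{resolution}. Then $\Alg_\cO(\Cat(\cD))$ is the full subcategory $\cB'\subset\cB$ on which $\cR$ acts by equivalences. The operad $\cP$ is $k$-regular by Theorem \ref{flag}. Apply Proposition \ref{lifts} and Lemma \ref{criterion} to $\cB'$ and $L$.
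\end{proof}

The same argument gives the result over a ring spectrum.

\begin{thm}\label{spectral}
Let $R$ be a commutative symmetric ring spectrum, and let $\Cat_R$ be the $(2,1)$-category of small categories enriched in $R$-modules. The functor
\[
\Phi:\Alg_\cP(\Cat_R)[W_0^{-1}]\to\Alg_\cP(\Cat(\Mod_R))
\]
is an equivalence if and only if $\cP$ is $R$-acyclic. In that case $\theta$ induces an equivalence
\[
\Alg_\cP(\Cat_R)[W^{-1}]\simeq\Alg_\cP\big(\Mod_{\Perf(R)}(\Cat^{\perf}_\oo)\big).
\]
This holds for every $R$ if $\cP$ is flag, and in particular for $\cP=\EE_\oo$.
\end{thm}

\begin{proof}
If $\cP$ is $R$-acyclic, apply Proposition \ref{lifts} and Lemma \ref{criterion}. The last sentence then follows from Theorem \ref{flag} and Proposition \ref{examples}.

Conversely, suppose that $\Phi$ is essentially surjective. Given $e:I\to E$, let $M_\epsilon$ be a sum of positive cofibrant models of $R$ indexed by $e^{-1}(\epsilon)$. Choose an equivalence $F_\cD(\gamma M)\simeq\Phi A$. We may assume that the mapping objects of $A$ are fibrant, by taking a fibrant replacement in $\Alg^{S'}(\bV)$, where $S'$ is the set of all objects of $A$. As in the proof of Theorem \ref{main}, the equivalence then factors through $\kappa$. So $\kappa$ has a left inverse on mapping objects. The same is true of its summand $R\otimes T_0\to R$, for each component $T_0$ of $T(e;x,y)$. This map also has a right inverse, given by any point of $T_0$, so it is an equivalence.
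\end{proof}

For the trivial operad, Theorem \ref{spectral} and Remark \ref{ordinary} recover \cite[5.3]{Co}. Since the Ind-construction is a symmetric monoidal equivalence, in all of these results one may replace small $\oo$-categories by compactly generated presentable ones, with functors preserving colimits and compact objects, as in \cite[5.7]{Co}.

\end{document}
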